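\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dd}{{\bf d}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Kinks Coupled to the Curvature of Their Substrate:
Global Dynamics and Velocity Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the two models of Kevrekidis {\it et al.} in which a sine-Gordon
field is coupled to a dynamical metric. We prove that smooth solutions of any
size exist for all time and that kinks of every speed are orbitally stable. For
a metric perturbation of small amplitude $\ep$ we then obtain the kink's
velocity in closed form, with error bounds, on times of order $\ep^{-2}$. When
the metric depends on time only, the acceleration seen in simulations is the
first stage of a slower process. The metric loses its energy to waves that the
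kink emits mostly backwards. The kink ends up faster than it started if the
substrate is light, but slower in an explicit range of substrate masses. When
the metric also depends on space, the velocity change caused by a curvature
pulse is an explicit integral over the spectrum of the pulse. It always has the
direction in which the pulse was moving.
\end{abstract}
\maketitle

Membranes, polymer chains and thin waveguides can be deformed by the nonlinear
excitations that they support, and the deformation acts back on these
excitations \cite{soft}. For a soliton, one wants to know whether it survives
such a feedback and, if it does, how its motion changes.

In most studies the geometry, or the modulation of the medium, is prescribed
\cite{fixed}. Kevrekidis, Williams, Bishop, Kevrekidis and Malomed \cite{KW}
made it dynamical by adapting the Lagrangian of Parrinello and Rahman \cite{PR}.
They obtained model A, with a metric that depends on time, and model B, with a
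metric that depends on space and time. In their simulations, at kink velocity
$0.25$, an oscillating metric made the kink slightly faster. A curvature pulse
made it faster or slower according to the pulse's direction. They explained the
oscillation frequency and suggested qualitative reasons for the other
observations. We know of no later analysis of these models.

The mechanisms involved are familiar in other settings. Driven kinks emit waves
\cite{KM}. An internal mode whose second harmonic lies in the continuum decays
like $t^{-1/2}$, at a rate given by the Fermi golden rule \cite{FGR}. Waves of a
second field exert a pressure on a soliton \cite{pressure}. Among rigorous
results, the closest is the theorem of Chen, Li and Yang \cite{CLY} that moving
kinks with an internal mode have a limiting velocity. It excludes threshold
resonances, and hence the sine-Gordon kink, whose stability has needed separate
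methods \cite{SG}. These results also concern semilinear equations, whereas here
the metric multiplies the highest derivative. In related variational wave
equations such a coupling produces singularities in finite time \cite{GHZ}.

The aim of this work is to prove what happens to the kink in both models, for
every velocity and for every substrate mass but one threshold value. We first
show that no singularities form and that the kink is stable. We then determine
its velocity in model A and in model B.

Let $c=\sqrt{1+f^2}$, and let $W>0$ be the mass of the substrate. Model A is
\begin{equation}
\phi_{tt}=c^2\phi_{xx}-\sin\phi,\qquad W\ddot f=-f\int\phi_x^2\,dx ,
\label{A}
\end{equation}
and model B is
\begin{equation}
\phi_{tt}=(c^2\phi_x)_x-\sin\phi,\qquad W(f_{tt}-f_{xx})=-f\phi_x^2 .
\label{B}
\end{equation}
Both conserve the energy and the momentum,
\[
H=\int\Big[\tfrac12\phi_t^2+\tfrac12c^2\phi_x^2+1-\cos\phi\Big]dx+H_f,\qquad
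P=P_\phi+P_f,\qquad P_\phi=-\int\phi_t\phi_x\,dx .
\]
In model A, $H_f=W\dot f^2/2$ and $P_f=0$. In model B,
$H_f=\frac W2\int(f_t^2+f_x^2)dx$ and $P_f=-W\int f_tf_x\,dx$.

Fix $0\le v<1$ and $\gamma=(1-v^2)^{-1/2}$. The kink
$K(\xi)=4\tan^{-1}e^{\gamma\xi}$ satisfies
\begin{equation}
K'=2\gamma\sin\frac K2=2\gamma\sech\gamma\xi,\quad
m_0\equiv\cos\frac K2=-\tanh\gamma\xi,\quad
K''=\gamma m_0K'=\gamma^2\sin K,\quad \int K'^2=8\gamma .
\label{kink}
\end{equation}
Near the kink we write $\phi=K(\xi)+u_1$ and $\phi_t=-vK'(\xi)+u_2$, with
$\xi=x-y(t)$ and $U=(u_1,u_2)$. The position $y$ is fixed by the usual
symplectic orthogonality condition,
\begin{equation}
\langle Y,U\rangle=0,\qquad Y=(Y_1,Y_2)=(K'+v^2\xi K'',\;v\xi K').
\label{orth}
\end{equation}
Here $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. We denote the
$H^1\times L^2$ norm by $\|U\|_{\rm e}$, and put
$\|U\|_{\rm loc}=\|\sech(\gamma\xi/4)U\|_{\rm e}$ and $Q(f)=H_f-vP_f\ge(1-v)H_f$.
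Constants may depend on $v$ and $W$, and later on $\tau_0$ and the pulse shape,
but never on $\ep$ or $t$.

\medskip\noindent{\bf Theorem 1.} {\it
(a) Suppose that initially $\phi_x$, $\phi_t$, $\sin(\phi/2)$ and, in model B,
$f$ and $f_t$ lie in $L^2$ with all their derivatives. Then each model has a
unique smooth solution in this class for all time.

(b) Suppose also that the data lie within a small distance $\ep$ of
$(K,-vK',0,0)$, measured in $H^1\times L^2$ for each field and in
$\mathbb R^2$ for the oscillator. Then $y(t)$ is defined for all time, and
$\|U\|_{\rm e}^2+Q(f)\le C\ep^2$. Moreover $|f|\le C\ep$ in model A, and
$|f|\le C\ep(1+|\xi|)^{1/2}$ in model B. If $P_\phi(0)=8\gamma v$, then
$|\dot y-v|\le C\ep^2$ for all time.}
\medskip

{\it Proof.} (a) The variables $R_\pm=\phi_t\mp c\phi_x$ obey
\begin{equation}
(\partial_t\pm c\,\partial_x)R_\pm=c'(f)\,(cf_x\mp f_t)\,\phi_x-\sin\phi .
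\label{R}
\end{equation}
In model B, the variables $f_t\mp f_x$ travel at speeds $\pm1$ with the source
$-f\phi_x^2/W$. The standard iteration for symmetric hyperbolic systems
\cite{Kato} gives a unique local solution of either model. The speeds depend on
$f$ alone, so the usual product estimates propagate all Sobolev norms while $f$
and the first derivatives of $\phi$ and $f$ stay bounded. Energy conservation
bounds $f$ on finite time intervals. In model A it also bounds $\dot f$, and then
Eq.~(\ref{R}) bounds $R_\pm$.

In model B, consider a characteristic $\dot x=\pm c$. The energy ahead of it
decreases at the rate
\[
\frac c2R_\mp^2+c(1-\cos\phi)+\frac W2\big[c(f_t^2+f_x^2)\pm2f_tf_x\big]
\ \ge\ \frac W2(c-1)(f_t^2+f_x^2).
\]
Hence $\int(c-1)(f_t^2+f_x^2)dt\le2H/W$ along it. This bound degenerates at
$f=0$, where the speeds of the two fields coincide. But the coupling degenerates
there too, since $c'^2\le2(c-1)$. Let $M(t)=\max_\pm\|R_\pm\|_\infty$, so that
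$c|\phi_x|\le M$. Integrating Eq.~(\ref{R}) and using the Cauchy--Schwarz
inequality, we get
\[
M(t)\le M(0)+t+\Big(\frac{8H}W\int_0^tM^2ds\Big)^{1/2}.
\]
By Gronwall's lemma, $M(t)\le\sqrt2\,(M(0)+t)e^{8Ht/W}$. This bounds the source
of $f_t\mp f_x$ and proves (a).

(b) We follow the classical energy argument \cite{Bog}. Completing squares gives
\begin{equation}
S\equiv H-vP-\frac8\gamma=\frac12\|\Psi_0\|^2+\frac12\int f^2\phi_x^2\,dx+Q(f),
\qquad
\Psi_0=\Big(\phi_t+v\phi_x,\ \frac{\phi_x}\gamma-2\sin\frac\phi2\Big).
\label{S}
\end{equation}
The quantity $S$ is conserved and is $O(\ep^2)$. In $L^2$ we have
$\Psi_0={\cal T}U+O(\|U\|_{\rm e}^2)$, where
${\cal T}U=(u_2+vu_1',\,u_1'/\gamma-m_0u_1)$. The solutions of
$u_1'/\gamma-m_0u_1=h$ are
\[
u_1={\rm const}\cdot K'+\gamma\int_0^\xi\frac{K'(\xi)}{K'(\xi')}\,h(\xi')\,d\xi',
\]
and the kernel is at most $2e^{-\gamma|\xi-\xi'|}$. Since
$\langle Y,(K',-vK'')\rangle=8\gamma\ne0$, every pair $U$ satisfies
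\begin{equation}
\|U\|_{\rm e}\le C\big(\|{\cal T}U\|+|\langle Y,U\rangle|\big).
\label{coer}
\end{equation}
The same nonzero product lets the implicit function theorem define $y$ while $U$
is small. Then $\|U\|_{\rm e}\le C\|\Psi_0\|\le C\ep$, and by continuity this
persists for all time. In particular $\int_{|\xi|<1}\phi_x^2$ is bounded below.
By Eq.~(\ref{S}), $|f|\le C\ep$ at some point with $|\xi|<1$, and the bound on
$Q(f)$ gives the stated bounds on $f$.

Put $\delta=\dot y-v$. At fixed $\xi$,
\[
\partial_tu_1=u_2+\dot yu_1'+\delta K',\qquad
\partial_tu_2=u_1''-u_1\cos K+\dot yu_2'-v\delta K''+(f^2\phi_x)_x+O(u_1^2).
\]
We differentiate Eq.~(\ref{orth}) and use the identities
\begin{gather*}
Y_1-vY_2'=K'/\gamma^2,\qquad Y_2''-Y_2\cos K-vY_1'=vK''/\gamma^2,\\
P_\phi=8\gamma v-\int(K'u_2+vK''u_1)-\int u_2u_1' .
\end{gather*}
The result is
\begin{equation}
8\gamma^3\delta=P_\phi-8\gamma v+\int u_2u_1'
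+v\gamma^2\int(\xi K')'f^2\phi_x
+O\big(\|U\|_{\rm loc}^2+|\delta|\,\|U\|_{\rm loc}\big).
\label{vel}
\end{equation}
Since $P$ is conserved and $P_f=O(\ep^2)$, the last claim follows. $\square$

\medskip
We now turn to the velocity in model A. As noted in Ref.~\cite{KW}, the kink
makes the metric oscillate with frequency $\Omega=\sqrt{8\gamma/W}$. Define the
amplitude $a$ by $a^2=f^2+\dot f^2/\Omega^2$. The coefficient $f^2$ drives the
field at the frequency $\nu=2\Omega$. This drive radiates when $\gamma\nu>1$,
that is, when $W<32\gamma^3$. In that case we put
$\rho=\sqrt{\gamma^2\nu^2-1}$, $\sigma=\gamma\nu v$ and
\begin{equation}
\Gamma=\frac{\pi^2\nu^3}{128\rho}\sum_\pm\sech^2\frac{\pi(\rho\pm\sigma)}2,\qquad
\Theta=\frac\rho{\gamma\nu}\,
\frac{\sinh\pi\rho\,\sinh\pi\sigma}{1+\cosh\pi\rho\,\cosh\pi\sigma}.
\label{const}
\end{equation}
For $W>32\gamma^3$ we put $\Gamma=\Theta=0$.

\medskip\noindent{\bf Theorem 2.} {\it
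Let $W\ne32\gamma^3$ and let $\tau_0>0$ be arbitrary. Start model A from
$(\phi,\phi_t)=(K,-vK')$ with $a(0)=\ep$. For small $\ep$, uniformly in
$0\le\tau\equiv\ep^2t\le\tau_0$,}
\begin{equation}
a^2=\frac{\ep^2}{1+\Gamma\tau}+O(\ep^{5/2}),\qquad
\dot y=v+\frac v2f^2+\frac{\Theta-v}2\,(\ep^2-a^2)+O(\ep^{5/2}).
\label{lawA}
\end{equation}
\medskip

The oscillating part of $f^2$ averages out, by Eq.~(\ref{zeta}) below. So for
$W<32\gamma^3$ the kink is displaced by a distance of order one,
\[
y-vt=\frac{\Theta-v}2\,\tau+\frac{3v-2\Theta}{4\Gamma}\ln(1+\Gamma\tau)
+O(\ep^{1/2}).
\]
Its mean gain in velocity starts at $v\ep^2/4$, which is the effect reported in
Ref.~\cite{KW}. For $\Gamma\tau\gg1$ the gain approaches $(\Theta-v)\ep^2/2$.

Let $v>0$. Both factors of $\Theta$ increase with $\nu$, so $\Theta$ increases
strictly from $0$ to $1$ as $\nu$ goes from $1/\gamma$ to $\infty$. At $\nu=1$
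we have $\rho=\sigma$ and $\Theta<v$. There is therefore exactly one mass
$W_c(v)$ at which $\Theta=v$, and $W_c<32\gamma$. For $W<W_c$ the kink remains
faster than it started. For $W_c<W<32\gamma^3$ {\it the effect reverses}: the
mean gain changes sign at $\Gamma\tau=v/[2(v-\Theta)]$, and the kink later falls
behind a free one. For the parameters of Ref.~\cite{KW}, $W=1$ and $v=1/4$,
Eq.~(\ref{const}) gives a final gain of about $0.37\ep^2$, nearly six times the
initial one. It also gives $\Gamma\approx1.1\times10^{-5}$, so a run up to
$t=60$ shows only the first stage.

\medskip
{\it Proof of Theorem 2.} We construct the emitted waves from the true $f(t)$
and $y(t)$, show that they approximate $U$, and apply the conservation laws.
Throughout, $t\le\tau_0\ep^{-2}$, and errors of functions are meant in $L^2$
unless stated otherwise. By Theorem 1, $\delta=O(\ep^2)$ and
\[
n(t)\equiv\ep^2+\sup_{s\le t}\|U(s)\|_{\rm loc}\le C\ep .
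\]
Let $z=(f+i\dot f/\Omega)/2$ and $\zeta=z^2$, so that $a=2|z|$. Since
$\int\phi_x^2=8\gamma+O(n)$,
\begin{equation}
\dot z=-i\Omega z+O(\ep n),\qquad \dot\zeta=-i\nu\zeta+O(\ep^2n),\qquad
f^2=2|z|^2+2\RE\zeta .
\label{zeta}
\end{equation}
Assume first that $W<32\gamma^3$.

{\it (i) Response to a periodic drive.} Let $D=-i\partial_x$,
$\omega(\kappa)=\sqrt{1+\kappa^2}$ and ${\cal P}=\omega(D)^2-(\nu+vD)^2$. The
symbol of ${\cal P}$ vanishes at $\kappa_\pm=\gamma(\sigma\pm\rho)$. There the
frequencies are $\omega_\pm=\nu+v\kappa_\pm$, and the group velocities relative
to the kink are $g_\pm=\pm\rho/(\gamma\omega_\pm)$. We need the outgoing
solution of
\begin{equation}
({\cal P}+\cos K-1)\Phi=K'' .
\label{Phi}
\end{equation}
With $X=\gamma\xi$ and $\Phi=e^{i\sigma X}\chi(X)$, this becomes
\[
-\chi''-2\chi\sech^2X-\rho^2\chi=h,\qquad
h=-2\gamma^2e^{-i\sigma X}\sech X\tanh X .
\]
The homogeneous solutions are $j_\pm=e^{\pm i\rho X}(\tanh X\mp i\rho)$, so
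\[
\chi=\frac i{2\rho(1+\rho^2)}\Big[j_+\int_{-\infty}^Xj_-h+j_-\int_X^\infty j_+h\Big].
\]
Use $\sech\cdot\tanh=-\sech'$, $2\sech\cdot\tanh^2=\sech+\sech''$ and
$\int e^{-i\kappa X}\sech X\,dX=\pi\sech(\pi\kappa/2)$. They give
$\int j_\mp h=-\pi\gamma^2\nu^2\sech[\pi(\rho\pm\sigma)/2]$. Thus
$\Phi-\Phi_\pm e^{i\kappa_\pm\xi}$ decays exponentially as $\xi\to\pm\infty$,
with
\begin{equation}
|\Phi_\pm|=\frac{\pi\gamma\nu}{2\rho}\sech\frac{\pi(\rho\pm\sigma)}2 .
\label{amp}
\end{equation}
For $v>0$ the backward wave is the stronger one.

{\it (ii) The two wave trains.} For each sign, choose $G$ whose Fourier
transform $\hat G(\kappa)=\int e^{-i\kappa\xi}G\,d\xi$ is smooth, is supported
in a short interval around $\kappa_\pm$, and has
$\hat G(\kappa_\pm)=|g_\pm|\Phi_\pm$. The two intervals are disjoint, and
$\omega'\ne v$ on them. We omit the index $\pm$ where possible. Put
$\vartheta=(\kappa_\pm^2/\omega_\pm)\int_0^t|z|^2ds$,
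$\eta=\zeta e^{i\vartheta}$ and
\[
E(t,x)=\int_0^t\eta(t-s)\,[e^{-is\omega(D)}G](x-y(t-s))\,ds,\qquad
Z(\xi)=\int_0^\infty e^{i\nu s}[e^{-is\omega(D)}G](\xi+vs)\,ds .
\]
Then $E_t=-i\omega(D)E+\eta G(\xi)$ and
$\hat Z=-i\hat G/(\omega-v\kappa-\nu-i0)$. The pole shows that, up to rapidly
decreasing terms, $Z_\pm$ equals $\Phi_\pm e^{i\kappa_\pm\xi}$ for $\pm\xi>0$
and vanishes on the other side. Hence $\Phi_0=\Phi-Z_+-Z_-$ is a Schwartz
function.

By nonstationary phase, $e^{-is\omega(D)}G$ and its derivatives decay faster
than any power of the distance from the set $s\,\omega'({\rm supp}\,\hat G)$. At
the points $\xi+vs+O(\ep^2s)$ they are therefore
$O((1+|\xi|)^3(1+s)^{-3})$. We also have
$\eta(t-s)=e^{i\nu s}\eta(t)+O(\ep^2ns)$ and $y(t)-y(t-s)=vs+O(\ep^2s)$. So,
pointwise and for each $j$,
\begin{equation}
\big|\partial_\xi^j\,[E-\eta Z(\xi)]\big|\le C_j(1+|\xi|)^3\,\ep^2\,[n+(1+t)^{-2}].
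\label{loc}
\end{equation}
Insert this into $\frac d{dt}\|E\|^2=2\RE\langle E,\eta G\rangle$, and note that
$2\RE\langle Z,G\rangle=|\hat G(\kappa_\pm)|^2/|g_\pm|$. Do the same for
$(D-\kappa_\pm)E$, whose source has zero Fourier transform at $\kappa_\pm$.
Since $\ep^4nt=O(\ep^3)$, we obtain
\begin{equation}
\|E\|^2=|g_\pm||\Phi_\pm|^2\int_0^t|\zeta|^2ds+O(\ep^3),\qquad
\|(D-\kappa_\pm)E\|=O(\ep^{3/2}).
\label{E}
\end{equation}
Consequently $\|E\|=O(\ep)$ and
$\|E\|_\infty^2\le\|E\|\,\|(D-\kappa_\pm)E\|=O(\ep^{5/2})$. Derivatives of $E$
obey the same bounds, because its Fourier support is compact.

{\it (iii) The approximate solution.} Far from the kink the waves still feel the
metric. We account for this by the factor
\[
\Lambda=e^{-i\vartheta}\Big[1+\frac{\kappa_\pm^2\,\zeta}{\nu(\nu+2\omega_\pm)}
+\frac{\kappa_\pm^2\,\bar\zeta}{\nu(\nu-2\omega_\pm)}\Big].
\]
The last denominator does not vanish, because
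$\nu=\omega_\pm-v\kappa_\pm<2\omega_\pm$. Let $\dd$ be the time derivative at
fixed $x$, computed with $\dot z$ replaced by $-i\Omega z$, with $\dot y$
replaced by $v$, and with the exact equations for $\vartheta$ and $E$. Define
$\alpha=(\alpha_1,\alpha_2)$ by
\[
\alpha_1=-\gamma^2|z|^2\xi K'+2\RE\Big[\zeta\Phi_0(\xi)+\sum_\pm\Lambda E\Big],
\qquad\alpha_2=\dd\alpha_1 .
\]
By step (ii), $\|\alpha\|_{\rm e}=O(\ep)$, $\|\alpha\|_{\rm loc}=O(\ep^2)$,
$\|\alpha_1\|_\infty^2=O(\ep^{5/2})$ and $\|\alpha(0)\|_{\rm e}=O(\ep^2)$.

The equation for $E$ gives
$\dd^2E+\omega(D)^2E=\eta\,{\cal P}Z+O(\ep^4)$. As $\dd\Lambda=O(\ep^2)$,
Eq.~(\ref{E}) then gives
\[
(\dd^2-c^2\partial_x^2+1)(\Lambda E)=\zeta\,{\cal P}Z
+\big(\dd^2\Lambda-2i\omega_\pm\dd\Lambda+\kappa_\pm^2f^2\Lambda\big)E+O(\ep^{7/2}).
\]
The bracket is $O(\ep^4)$, since $\vartheta$ and the two coefficients in
$\Lambda$ cancel its terms in $|z|^2$, $\zeta$ and $\bar\zeta$. In
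$(\cos K-1)\Lambda E$ we replace $\Lambda E$ by $\zeta Z$, using
Eq.~(\ref{loc}). Finally we use Eq.~(\ref{Phi}) and
$(\cos K-\gamma^{-2}\partial_\xi^2)(\xi K')=-2\gamma^{-2}K''$. By
Eq.~(\ref{zeta}), replacing $\dd$ by $\partial_t$ costs $O(\ep^2n)$. At fixed
$x$ we arrive at
\begin{equation}
\partial_t\alpha_1=\alpha_2+O(r),\qquad
\partial_t\alpha_2=c^2\alpha_1''-\alpha_1\cos K+f^2K''+O(r).
\label{app}
\end{equation}
Here $r=\ep^{7/2}+\ep^2n+\ep^2(1+t)^{-2}$, and the first error is in $H^1$.

{\it (iv) Comparison with the true solution.} Treating the terms quadratic in
$U-\alpha$ as a source would not reach times $\ep^{-2}$. We avoid them by a
nonlinear version of the standard factorization of the linearized operator
\cite{SG}. Let $b=\sqrt{c^2-v^2}$, $m=\cos(\phi/2)$ and
$\Psi=(A,B)=(\phi_t+v\phi_x,\ b\phi_x-2\sin(\phi/2))$. Equation (\ref{A}) gives
exactly
\begin{equation}
A_t-vA_x=bB_x+mB,\qquad B_t+vB_x=bA_x-mA+\dot b\,\phi_x .
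\label{Dirac}
\end{equation}
Apart from the last term, this is a Dirac system that conserves $\|\Psi\|$ for
any real $m(x,t)$. Put
\[
\tilde\Psi=\big(\alpha_2+v\alpha_1',\ \ b\alpha_1'-m_0\alpha_1+(b-1/\gamma)K'\big).
\]
We have $m_0^2+m_0'/\gamma=\cos K$ and $(b-1/\gamma)(bK''+m_0K')=f^2K''$. With
Eq.~(\ref{app}), these show that $\tilde\Psi$ solves Eq.~(\ref{Dirac}) up to
$O(r)$, with $m_0$ in place of $m$ and $K'+\alpha_1'$ in place of $\phi_x$. The
discarded terms are localized and $O(\ep^4)$. Hence $w=\|\Psi-\tilde\Psi\|$
satisfies
\[
\dot w\le Cr+\|(m-m_0)\tilde\Psi\|+|\dot b|\,\|u_1'-\alpha_1'\| .
\]
Now $\Psi-\tilde\Psi={\cal T}(U-\alpha)+O(\ep^2)$ and
$\langle Y,U-\alpha\rangle=O(\ep^2)$. By Eq.~(\ref{coer}),
$\|U-\alpha\|_{\rm e}\le C(w+\ep^2)$, and so
$n\le C(\ep^2+\sup_{s\le t}w)$. Next,
$|m-m_0|\le C(|u_1|\sech\gamma\xi+u_1^2)$, which gives
\[
\|(m-m_0)\tilde\Psi\|\le C\ep^2n+C\ep\|u_1\|_\infty^2
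\le C\ep^2n+C\ep\big(\ep^{5/2}+\ep\|U-\alpha\|_{\rm e}\big).
\]
Since $\dot b=O(\ep^2)$, we conclude that
\[
\dot w\le C\ep^2\sup_{s\le t}w+C\ep^{7/2}+C\ep^2(1+t)^{-2},\qquad w(0)=O(\ep^2).
\]
Gronwall's lemma gives $\|U-\alpha\|_{\rm e}=O(\ep^{3/2})$.

{\it (v) Energy and momentum balance.} We now know that
$\|U\|_{\rm loc}=O(\ep^{3/2})$. Also, with ${\cal E}=\sum_\pm\Lambda E$, the
pair $U$ equals $2\RE({\cal E},-i\omega(D){\cal E})$ up to $O(\ep^{3/2})$ in
$\|\cdot\|_{\rm e}$. For this last pair,
\[
\tfrac12\int(u_2^2+u_1'^2+u_1^2)=2\|\omega(D){\cal E}\|^2,\qquad
-\int u_2u_1'=2\langle D\,\omega(D){\cal E},{\cal E}\rangle .
\]
The two trains have disjoint Fourier supports. By Eq.~(\ref{E}), they carry
energies $\omega_\pm I_\pm$ and momenta $\kappa_\pm I_\pm$, up to
$O(\ep^{5/2})$, where
\[
I_\pm=\frac\rho{8\gamma}\,|\Phi_\pm|^2\int_0^ta^4\,ds .
\]
Equation (\ref{S}) reads
$4\gamma\ep^2=4\gamma a^2+\frac12\|{\cal T}U\|^2+O(\ep^3)$. Up to
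$O(\|U\|_{\rm loc}^2)$, the term $\frac12\|{\cal T}U\|^2$ is the above energy
minus $v$ times the momentum. Therefore
\[
4\gamma(\ep^2-a^2)=\nu(I_++I_-)+O(\ep^{5/2}),\qquad
-\int u_2u_1'=\kappa_+I_++\kappa_-I_-+O(\ep^{5/2}).
\]
By Eq.~(\ref{amp}), the first relation is
$\ep^2-a^2=\Gamma\int_0^ta^4ds+O(\ep^{5/2})$. Gronwall's lemma turns this into
the law for $a^2$. Equation (\ref{amp}) also gives
$\kappa_+I_++\kappa_-I_-=\gamma^2\nu(v-\Theta)(I_++I_-)$, so that
\[
\int u_2u_1'=4\gamma^3(\Theta-v)(\ep^2-a^2)+O(\ep^{5/2}).
\]
We insert this into Eq.~(\ref{vel}), with $P_\phi=8\gamma v$ and
$\int(\xi K')'K'=4\gamma$, and obtain the law for $\dot y$.

If $W>32\gamma^3$, then $\rho^2\in(-1,0)$ lies outside the spectrum
$\{-1\}\cup[0,\infty)$ of $-\partial_X^2-2\sech^2X$. Equation (\ref{Phi}) then
has a Schwartz solution, and steps (iii)--(v) apply with $\Phi_0=\Phi$ and
$E=0$. $\square$

\medskip
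In model B a small curvature pulse sees the kink as a moving barrier. Let $F$
solve
\begin{equation}
W(F_{tt}-F_{xx})+qF=0,\qquad q=K'(x-vt)^2,
\label{F}
\end{equation}
with smooth data $(F_0,F_1)$ supported in $|x|<L$. In the coordinates
$X=\gamma(x-vt)$ and $T=\gamma(t-vx)$, this is the wave equation with the
P\"oschl--Teller potential $\lambda\sech^2X$, where $\lambda=4\gamma^2/W$. At
frequency $\kappa$ the barrier reflects the energy fraction \cite{LL}
\[
{\cal R}(\kappa)=\frac{\cosh^2\big(\frac\pi2\sqrt{4\lambda-1}\big)}
{\sinh^2\pi\kappa+\cosh^2\big(\frac\pi2\sqrt{4\lambda-1}\big)} ,
\]
which is positive for every $\lambda>0$.

\medskip\noindent{\bf Theorem 3.} {\it
Let $\tau_0>0$ be arbitrary. Start model B from $(\phi,\phi_t)=(K,-vK')$ and
$(f,f_t)=\ep(F_0,F_1)$. There is $\mu>0$ such that, for small $\ep$ and
$0\le t\le\tau_0\ep^{-2}$, we have $\|U\|_{\rm e}=O(\ep^2)$ and
\begin{equation}
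\dot y=v+\ep^2\Delta+O(\ep^2e^{-\mu t}+\ep^3),\qquad
\Delta=-\frac1{8\gamma^3}\int_0^\infty\!\!\int qFF_x\,dx\,dt .
\label{lawB}
\end{equation}
Suppose that the data are those of a pulse $h(x-x_0\mp t)$ moving towards the
kink, or of a pulse $2h(x-x_0)$ at rest at the same place. Then, as
$x_0\to\mp\infty$, $\Delta$ tends to}
\begin{equation}
\Delta_\pm=\pm\frac{W(1\mp v)}{8\pi\gamma}\int_{-\infty}^\infty
\kappa^2\,|\hat h(\kappa)|^2\,{\cal R}\big(\gamma(1\mp v)\kappa\big)\,d\kappa .
\label{Delta}
\end{equation}
\medskip

Thus a weak pulse arriving from far behind always speeds the kink up, and one
arriving from far ahead always lowers its velocity. The two signs observed in
Ref.~\cite{KW} hold for every nonzero pulse shape and all $v$ and $W$. Equation
(\ref{Delta}) is the pulse form of the radiation pressure argument of
Ref.~\cite{pressure}. The theorem shows that it governs the nonlinear evolution
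long enough to displace the kink by any fixed number of widths.

\medskip
{\it Proof of Theorem 3.} Below, $\mu>0$ may decrease from line to line. Put
$l=t+L-|x|$. Both $F$ and $f$ propagate at unit speed, so they vanish for
$l\le0$. We first show that
\begin{equation}
|F|+|F_t|+|F_x|\le Ce^{-\mu l}\qquad(t\ge0,\ l\ge0).
\label{decay}
\end{equation}
We use the planar coordinates of de Sitter space, $\tilde t=e^{-T}\cosh X$ and
$\tilde x=e^{-T}\sinh X$. They turn Eq.~(\ref{F}) into
$F_{\tilde t\tilde t}-F_{\tilde x\tilde x}+\lambda\tilde t^{-2}F=0$ in the wedge
$|\tilde x|<\tilde t$. The data lie on a compact spacelike arc. By finite speed
of propagation, $F$ extends to a smooth solution on $\tilde t>0$ with compact
support in $\tilde x$. With $\theta=-\ln\tilde t$, its Fourier transform in
$\tilde x$ is a damped oscillator,
\[
\hat F_{\theta\theta}+\hat F_\theta+(\lambda+\kappa^2e^{-2\theta})\hat F=0 .
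\]
For small $\beta>0$, the quantity
$|\hat F_\theta|^2+(\lambda+\kappa^2e^{-2\theta})|\hat F|^2
+\beta\RE(\hat F_\theta\hat F^*)$ decays exponentially in $\theta$, at a rate
independent of $\kappa$. Hence
$|F|+\tilde t|F_{\tilde t}|+\tilde t|F_{\tilde x}|\le C\tilde t^{\,\mu}$ for
bounded $\tilde t$. The coefficients of $\partial_T$ and $\partial_X$ in the new
coordinates are at most $\tilde t$ in size, and
$\tilde t\le e^{|X|-T}\le Ce^{-\gamma(1-v)l}$. This proves Eq.~(\ref{decay}).

Let $\psi=f-\ep F$, and define
\[
N^2=\tfrac12\|\Psi_0\|^2+Q(\psi)+\tfrac12\int\psi^2\phi_x^2,\qquad
{\cal G}=N^2+\int\big(\ep F\psi+\tfrac12\ep^2F^2\big)(\phi_x^2-q).
\]
Theorem 1 and its proof give $N\le C\ep$, $\|U\|_{\rm e}\le CN$ and
$|\psi|\le CN(1+|\xi|)^{1/2}$. Since $\psi$ vanishes at $l=0$, we also have
$|\psi|\le CNl^{1/2}$. If $Q(\cdot,\cdot)$ is the bilinear form of $Q$, then
\[
{\cal G}=S-\ep^2\Big[Q(F)+\tfrac12\int qF^2\Big]
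-\ep\Big[2Q(F,\psi)+\int qF\psi\Big].
\]
Because $q_t+vq_x=0$, any function $p$ satisfies
\[
\frac d{dt}\Big[Q(p)+\tfrac12\int qp^2\Big]
=\int(p_t+vp_x)\big[W(p_{tt}-p_{xx})+qp\big].
\]
So the first bracket in ${\cal G}$ is constant, and polarization gives
\[
\dot{\cal G}=\ep\int(F_t+vF_x)\,f\,(\phi_x^2-q)\,dx .
\]
We split $\phi_x^2-q=u_1'^2+2K'u_1'+[K'(x-y)^2-K'(x-vt)^2]$. The last two terms
are localized at the kink, where $l$ grows linearly in $t$, and
$|y-vt|\le C\ep^2t$. Equation (\ref{decay}) and the bound
$|\psi|\le C\ep\,l^{1/2}$ therefore give
\[
|\dot{\cal G}|+|{\cal G}-N^2|\le C\ep^2\int_{l>0}e^{-\mu l}|\phi_x^2-q|\,dx
\le C\ep^2\big[N^2+e^{-\mu t}(N+\ep^2)\big].
\]
As ${\cal G}(0)=0$, it follows that
$N^2\le C\ep^4+C\ep^2\sup_{s\le t}N+C\ep^2\int_0^tN^2ds$. Gronwall's lemma gives
$N=O(\ep^2)$.

In Eq.~(\ref{vel}), the term containing $f^2$ is now
$O(\ep^2e^{-\mu t}+\ep^4)$, and the terms quadratic in $U$ are $O(\ep^4)$. Let
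$P_F=-W\int F_tF_x$. Conservation of momentum gives
\[
P_\phi-8\gamma v=\ep^2[P_F(0)-P_F(t)]+O(\ep^3).
\]
Since $\dot P_F=\int qFF_x=O(e^{-\mu t})$, Eq.~(\ref{lawB}) follows, and
$8\gamma^3\Delta=P_F(0)-P_F(\infty)$.

It remains to evaluate this for a distant pulse. Superposing the stationary
scattering states of the barrier gives a solution of Eq.~(\ref{F}) that is the
free pulse as $t\to-\infty$, and a reflected plus a transmitted wave as
$t\to\infty$. Moving $x_0$ away amounts to starting this solution earlier. So it
differs from $F$ by $o(1)$ in the conserved norm $[Q(F)+\frac12\int qF^2]^{1/2}$,
which controls $P_F$. The wave numbers in $d\kappa$ carry the incoming energy
$dH=(W/2\pi)\kappa^2|\hat h|^2d\kappa$. In the frame of the kink, their frequency
and energy are multiplied by $\gamma(1\mp v)$. Reflection keeps the energy in
that frame and reverses the momentum. In the laboratory frame the waves thus
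lose the momentum $\pm2\gamma^2(1\mp v)\,{\cal R}\,dH$. Dividing by $8\gamma^3$
and integrating gives Eq.~(\ref{Delta}).

A pulse at rest is the sum of this incoming pulse and one that recedes from the
kink. The receding pulse stays within $o(1)$ of a free wave. Its distance from
the reflected wave grows with $|x_0|$, so their cross term in $P_F(\infty)$
tends to zero, and the limit is the same. $\square$

\medskip
To summarize, both feedback models have global smooth solutions and stable
kinks, and in both the kink's velocity is now known to second order in the
metric amplitude. In model B the sign of the effect is set by the direction of
the pulse. In model A it is set, at late times, by a competition between the
momentum that the emitted waves inherit from the moving kink and the recoil from
their backward bias. The substrate mass therefore controls the sign of the
effect as well as its rate.

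Theorem 1 holds for all time, but Theorems 2 and 3 are proved only up to an
arbitrary multiple of $\ep^{-2}$. Beyond that scale, parametric amplification of
the waves with frequency $\Omega$ may become important in model A, and we make
no claim about the limit $t\to\infty$ at fixed $\ep$. The threshold
$W=32\gamma^3$, the breathers simulated in Ref.~\cite{KW}, and higher dimensions
remain to be studied.

\end{document}
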